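\documentclass[aps,pra,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Extended Bogoliubov theory without a time scale hierarchy: exact eigenstates for second Josephson oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two coupled Bose-Hubbard dimers can exchange both atoms and Josephson excitations (`josons'). Strzys and Anglin proposed that the highly excited levels of this system form ladders of free quasiparticles, one for each joson number $J$, on the basis of an adiabatic approximation and of spectra with up to forty atoms. We prove such a theory for individual exact eigenstates at large atom number $N$, with no separation of time scales, and for a chain of any fixed number of dimers. The quasiparticle frequencies are the Floquet exponents of the in-phase Josephson oscillation. For almost every inter-dimer tunneling rate, each stable and nonresonant oscillation carries a ladder of nondegenerate levels, which we determine to all orders in $1/N$. These are the only eigenstates at that energy with a bounded number of atoms outside the in-phase modes, and an unstable oscillation carries none. We give an explicit range of stability that extends to comparable tunneling rates, and recover the adiabatic frequencies as a limit.
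\end{abstract}

\maketitle

\section{Introduction}

Bose-Hubbard (BH) models with a few modes are among the simplest systems in which one can ask what is left of the quasiparticle picture far above the ground state. At the bottom of the spectrum the answer is known. For $N$ bosons in the mean field limit, Bogoliubov theory gives the individual eigenvalues and eigenvectors \cite{Seir,LNSS}, and it can be corrected to every order in $1/N$ \cite{BPS}. These proofs rest on energy bounds that are not available in the middle of the spectrum.

Strzys and Anglin \cite{SA10,SA11} studied two BH dimers with internal tunneling rate $\Omega$, joined by a much smaller rate $\omega$. The total number $J$ of internal Josephson excitations, or josons, is then an adiabatic invariant. Using a rotating wave approximation (RWA) and a truncated expansion, they argued in \cite{SA11} that the lowest levels of each $(N,J)$ band are spaced as $n\tilde\omega_++j\tilde\omega_-$. The two frequencies belong to the first and second Josephson oscillations. They supported this extended Bogoliubov theory with spectra for $N\le40$, and asked whether the avoided crossings seen there would destroy it in larger systems. Later work has treated coherence oscillations \cite{KV}, dimer arrays \cite{RAV}, and chaos within the bands \cite{Vardi,SRV}, by adiabatic and numerical methods. A recent numerical study of BH rings and chains found Bogoliubov theory to be of limited use near excited condensates \cite{RC}.

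Here we determine when the ladders consist of exact eigenstates. We fix $\omega/\Omega$ and $UN/\Omega$, where $U$ is the on-site interaction, and let $N\to\infty$ with $J$ proportional to $N$. We assume no conservation law for josons. We prove that, apart from parameters of measure zero, the ladders exist precisely when the in-phase Josephson oscillation is linearly stable, and we obtain their energies and eigenvectors to all orders. The result holds for any fixed number $L$ of dimers, in all bands below the onset of self-trapping within a dimer.

The difficulty is the density of levels. There are of order $N^{2L-1}$ of them in an energy range of order $N$, so finding some eigenvalue close to a predicted one says very little. Approximate eigenstates are known for excited stationary condensates \cite{NS} and for stable periodic orbits \cite{Ral}, and semiclassical quantization is the usual account of regular BH states (see \cite{HRS}). An approximate eigenstate, however, need not be close to any true one \cite{Arn}.

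We borrow two ideas. One is to build states by integrating coherent states over an invariant torus \cite{Kar,PU}. The other is to compare the speeds at which levels move as a parameter varies. This is due to Hassell \cite{Has}, and Gomes and Hassell \cite{GH} used it to find eigenfunctions with positive weight on invariant tori in two dimensions. What lets us identify single eigenstates here is that the speed of a level with respect to $\omega$ controls the number of atoms outside the in-phase modes.

Section~\ref{sec:two} collects what we need about one dimer. Section~\ref{sec:jos} constructs the quasiparticles and the $1/N$ expansion. Section~\ref{sec:spec} states and proves the result on exact eigenstates. Section~\ref{sec:stab} examines its hypotheses and the adiabatic limit, and a discussion follows.

\section{A review of Josephson oscillations in the two-mode system}\label{sec:two}

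We set $\hbar=1$, fix $\Omega>0$ and $G>0$, and write
\begin{equation}
\hat H_d=-\frac\Omega2(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac{G}{2N}\sum_{i=1}^2\hat a_i^{\dagger2}\hat a_i^2 .
\end{equation}
The mean field energy per atom is
\begin{equation}
h(z)=-\Omega\,\mathrm{Re}(\bar z_1z_2)+\frac G2\sum_i|z_i|^4 ,
\end{equation}
and the equation of motion is $i\dot z_j=\partial h/\partial\bar z_j$. For $|z|=1$ we have $h=-\Omega X/2+G(1+Z^2)/4$ in terms of the Bloch vector $(X,Y,Z)$.

The only critical point with $h<G/4+\Omega/2$ is the minimum at $X=1$. Each level curve between the minimum and this energy is therefore a single regular closed orbit around $X=1$. We label it by the fraction $x$ of the sphere that it encloses, which will be the joson filling $J/N$. Thus $0<x<x_s$, where $x_s=1$ for $G\le\Omega$. For $G>\Omega$ the value $x_s$ marks the onset of self-trapping.

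Let $e(x)$ be the energy of the orbit, $\nu=e'(x)>0$ its frequency, and $T=2\pi/\nu$. The solution has the form $z(t)=e^{-i\mu t}\varphi(\nu t)$ with $\varphi(\theta)$ of period $2\pi$. This determines $\mu$ modulo $\nu$. Since the geometric phase of the orbit is $2\pi x$ modulo $2\pi$, we can fix $\mu$ by requiring
\begin{equation}\label{action}
S(\theta)\equiv\int_0^\theta i\varphi^\dagger\varphi'\,d\theta,\qquad S(2\pi)=2\pi x .
\end{equation}
We take $\varphi(0)$ real, with $Z>0$, so that all these quantities are analytic in $x$. The Bloch vector never stops, and hence
\begin{equation}
\kappa(\theta)\equiv|\det(\varphi,\varphi')|>0 .
\end{equation}

We quote one fact about the quantum dimer. With $N'=N-m$ atoms and $m$ fixed, $\hat H_d/N'$ is a self-adjoint Toeplitz operator on the sphere with principal symbol $h$. On an interval of regular values with connected level curves, its eigenvalues are given by the Bohr-Sommerfeld rule \cite{Cha,LeF}. We use the following consequence.

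\emph{(BS) Fix $m$ and $\Lambda$, and let $J/N\to x\in(0,x_s)$. For large $N$, the eigenvalues of $\hat H_d$ with $N-m$ atoms that lie within $\Lambda$ of $Ne(J/N)$ are simple, and consecutive ones differ by $\nu(x)+o(1)$.}

\section{Joson theory without a time scale hierarchy}\label{sec:jos}

\subsection{Uniform and transverse modes}

For a chain of $L\ge2$ dimers we take
\begin{align}\label{H}
\hat H={}&\sum_{\alpha=1}^L\Big[-\frac\Omega2(\hat a_{1\alpha}^\dagger\hat a_{2\alpha}+\mathrm{H.c.})+U\sum_i\hat a_{i\alpha}^{\dagger2}\hat a_{i\alpha}^2\Big]+\omega\hat K,\nonumber\\
\hat K={}&\frac12\sum_{\alpha=1}^{L-1}\sum_i(\hat a_{i\alpha}-\hat a_{i,\alpha+1})^\dagger(\hat a_{i\alpha}-\hat a_{i,\alpha+1}),
\end{align}
with $\omega>0$ and $U=GL/(2N)$. For $L=2$ this is the Hamiltonian of \cite{SA11} plus the constant $\omega N/2$, and $G=UN$. For longer chains $\hat K$ includes a potential on the two end dimers that keeps the lowest mode uniform.

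We split $\hat a_{i\alpha}=L^{-1/2}\hat a_i+\hat d_{i\alpha}$, where
\begin{equation}
\hat d_{i\alpha}=\sqrt{\frac2L}\sum_{q=1}^{L-1}\cos\frac{\pi q(\alpha-\frac12)}{L}\;\hat c_{iq}.
\end{equation}
Then $\hat K=\sum_{i,q}\lambda_q\hat c_{iq}^\dagger\hat c_{iq}$, with distinct $\lambda_q=1-\cos(\pi q/L)$. We call $\hat m=\sum_{i,q}\hat c^\dagger_{iq}\hat c_{iq}$ the depletion. It satisfies
\begin{equation}\label{Km}
\hat K\ge\lambda_1\hat m,\qquad\lambda_1>0.
\end{equation}
Because $\sum_\alpha\hat d_{i\alpha}=0$, the Hamiltonian has no term linear in the transverse operators:
\begin{align}\label{Hsplit}
\hat H={}&\hat H_d+\omega\hat K-\frac\Omega2\sum_q(\hat c_{1q}^\dagger\hat c_{2q}+\mathrm{H.c.})\nonumber\\
&+\frac G{2N}\sum_{i,q}\big(4\hat a_i^\dagger\hat a_i\hat c_{iq}^\dagger\hat c_{iq}+\hat a_i^2\hat c_{iq}^{\dagger2}+\hat a_i^{\dagger2}\hat c_{iq}^2\big)\nonumber\\
&+\frac{G\sqrt L}{N}\sum_{i,\alpha}\big(\hat a_i^\dagger\hat d_{i\alpha}^\dagger\hat d_{i\alpha}^2+\mathrm{H.c.}\big)\nonumber\\
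&+\frac{GL}{2N}\sum_{i,\alpha}\hat d_{i\alpha}^{\dagger2}\hat d_{i\alpha}^2 .
\end{align}

\subsection{An exact representation}

Let $J$ be an integer and use the orbit with $x=J/N$. It defines an embedded torus $z(\chi,\theta)=e^{-i\chi}\varphi(\theta)$. The function $\Phi=\chi+S(\theta)$ obeys $d\Phi=iz^\dagger dz$, and $e^{iN\Phi}$ is single valued by \eqref{action}.

Let $\mathcal D$ be the space of smooth periodic functions $f(\theta)$ with values in the Fock space of the $\hat c_{iq}$, such that every $\hat m^a\partial_\theta^bf$ is bounded. We write $(f,g)=\int_0^{2\pi}\langle f(\theta),g(\theta)\rangle\,d\theta$. To each $f\in\mathcal D$ we assign the many-body state
\begin{equation}\label{state}
|f\rangle=\frac{\sqrt N}{2\pi}\int d\chi\,d\theta\;e^{iN\Phi}\,|\sqrt Nz\rangle\otimes F .
\end{equation}
Here $F=\sqrt\kappa\,e^{-i\chi\hat m}f(\theta)$, and $|\sqrt Nz\rangle=e^{-N/2}e^{\sqrt Nz\cdot\hat a^\dagger}|0\rangle$ is a coherent state of the two uniform modes. The integral over $\chi$ selects exactly $N$ atoms in total.

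The overlap of two such states involves the kernel $\exp\{N[z'^\dagger z-1+i(\Phi-\Phi')]\}$, where the primes now mark a second point of the torus. Its modulus is $e^{-N|z-z'|^2/2}$. Its phase is antisymmetric in the two points and vanishes to first order in their separation, so it is of third order. The metric $|dz|^2$ has determinant $\kappa^2$. Laplace's method therefore gives
\begin{equation}\label{iso}
\langle f|g\rangle=(f,g)+O(N^{-1/2}),
\end{equation}
uniformly for $x$ in compact subsets of $(0,x_s)$ and $f,g$ in bounded subsets of $\mathcal D$.

Next we transfer $\hat H$ to the amplitude $F$. The operator $\hat a_j$ multiplies it by $\sqrt Nz_j$. Since $\kappa>0$, there are unique complex vector fields $V_j$ on the torus with $V_jz_k=\delta_{jk}$. They satisfy
\begin{equation}
V_j|\sqrt Nz\rangle=\sqrt N\hat a_j^\dagger|\sqrt Nz\rangle,\qquad V_j\Phi=i\bar z_j .
\end{equation}
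Integration by parts then gives the exact rules
\begin{equation}\label{rules}
\hat a_j\to\sqrt Nz_j,\qquad\hat a_j^\dagger\to\sqrt N\big(\bar z_j+N^{-1}V_j^t\big),
\end{equation}
where $V_j^t$ is the transpose with respect to $d\chi\,d\theta$. Like $\bar z_j$, the field $V_j$ depends on $\chi$ only through a factor $e^{i\chi}$. Number-conserving operators thus preserve the form of $F$.

Apply \eqref{rules} to $\hat H_d$. The term of order $N$ is $Ne(x)$. The term of order one is a first order operator, whose derivative part is
\begin{equation}
-\sum_j\frac{\partial h}{\partial\bar z_j}V_j=-i\sum_j\dot z_jV_j=-i(\mu\partial_\chi+\nu\partial_\theta).
\end{equation}
On $F$ the operator $-i\partial_\chi$ acts as $-\hat m$. Hence
\begin{equation}\label{Hd}
\hat H_d|f\rangle=\big|(Ne-i\nu\partial_\theta+w-\mu\hat m)f\big\rangle+O(N^{-1}),
\end{equation}
where $w(\theta)$ is a smooth scalar function that collects the terms without derivatives. It is real, by \eqref{iso} and the Hermiticity of $\hat H_d$.

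Treating the rest of \eqref{Hsplit} in the same way, we obtain the identity
\begin{equation}\label{exact}
\hat H|f\rangle=\Big|\Big(Ne+\sum_{s=0}^4N^{-s/2}\mathcal L_s\Big)f\Big\rangle ,
\end{equation}
with $\mathcal L_0=-i\nu\partial_\theta+w+\hat Q$ and
\begin{align}
\hat Q={}&\sum_{i,q}\big(\omega\lambda_q-\mu+2G|\varphi_i|^2\big)\hat c_{iq}^\dagger\hat c_{iq}\nonumber\\
&+\frac12\sum_q\Big(G\sum_i\varphi_i^2\hat c_{iq}^{\dagger2}-\Omega\,\hat c_{1q}^\dagger\hat c_{2q}+\mathrm{H.c.}\Big).
\end{align}
The other $\mathcal L_s$ are differential operators in $\theta$ of order at most two. Their coefficients are polynomial in $\hat c,\hat c^\dagger$, smooth in $\theta$ and $x$, and independent of $\omega$. Half-integer powers of $N$ come only from the cubic terms, so $\mathcal L_s$ changes the parity of $\hat m$ exactly when $s$ is odd.

\subsection{Quasiparticles}

The Heisenberg equations of $\hat Q(\nu t)$ separate in $q$. Each has the form
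\begin{equation}\label{lin}
i\dot y_i=(\omega\lambda_q-\mu+2G|\varphi_i|^2)y_i-\frac\Omega2y_{3-i}+G\varphi_i^2\bar y_i .
\end{equation}
Let $M_q$ be the real symplectic $4\times4$ matrix that propagates \eqref{lin} over the period $T$.

We call $(\omega,x)$ \emph{stable} if the powers of every $M_q$ are bounded, and \emph{unstable} otherwise. In the stable case the eigenvalues of the $M_q$ are $e^{\mp i\tilde\omega_kT}$, with real $\tilde\omega_k$ and $k=1,\dots,2L-2$. We call a stable pair \emph{nonresonant} if
\begin{equation}\label{nonres}
\mathbf r\cdot\tilde{\boldsymbol\omega}\notin\nu\mathbb Z\quad\text{for all }\mathbf r\in\mathbb Z^{2L-2}\setminus\{0\}.
\end{equation}

At such a pair the eigenvalues are simple. The eigenvectors then have nonzero symplectic norms, of opposite sign for conjugate eigenvalues. We choose the sign of $\tilde\omega_k$ so that the Floquet solution
\begin{equation}
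y=u_k(\nu t)e^{-i\tilde\omega_kt}+\bar v_k(\nu t)e^{i\tilde\omega_kt},
\end{equation}
with periodic $u_k$ and $v_k$, can be normalized to $|u_k|^2-|v_k|^2=1$. With $\hat c$ taken in the corresponding block $q$, the operators
\begin{equation}
\hat b_k(\theta)=\bar u_k(\theta)\cdot\hat c-\bar v_k(\theta)\cdot\hat c^\dagger
\end{equation}
form a complete canonical set, and $[\mathcal L_0,\hat b_k]=-\tilde\omega_k\hat b_k$.

Let $\mathcal U(t)$ be the propagator of $\hat Q+w$. It carries the vacuum of the $\hat b_k(0)$ into that of the $\hat b_k(\nu t)$, so $\mathcal U(T)$ multiplies it by a phase $e^{-i\epsilon_0T}$. Removing the factor $e^{-i\epsilon_0t}$ and normalizing gives $f_0\in\mathcal D$ with $\mathcal L_0f_0=\epsilon_0f_0$. Consequently
\begin{equation}
f_{\mathbf n}=\prod_k\frac{(\hat b_k^\dagger)^{n_k}}{\sqrt{n_k!}}f_0,\qquad
\epsilon_{\mathbf n}=\epsilon_0+\mathbf n\cdot\tilde{\boldsymbol\omega}
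\end{equation}
satisfy $\mathcal L_0f_{\mathbf n}=\epsilon_{\mathbf n}f_{\mathbf n}$. The functions $e^{il\theta}f_{\mathbf n}$, $l\in\mathbb Z$, are a complete orthonormal eigenbasis of $\mathcal L_0$. Their eigenvalues $\epsilon_{\mathbf n}+l\nu$ are distinct by \eqref{nonres}.

Simple eigenvalues of a symplectic matrix cannot leave the unit circle under small perturbations. The whole construction therefore extends smoothly to a neighborhood of $(\omega,x)$. The numbers $\tilde\omega_k$ and $\epsilon_0$ are defined modulo $\nu$. We fix any smooth branch; another choice will only relabel $J$.

\subsection{Higher orders}

Fix $\mathbf n$ and put $f^{(0)}=f_{\mathbf n}$. For $s\ge1$ we solve
\begin{equation}\label{rec}
(\mathcal L_0-\epsilon_{\mathbf n})f^{(s)}=\sum_{a=1}^s\big(\epsilon^{(a)}-\mathcal L_a\big)f^{(s-a)}
\end{equation}
with $(f_{\mathbf n},f^{(s)})=0$, where $\mathcal L_a=0$ for $a>4$. Orthogonality of the right side to $f_{\mathbf n}$ fixes
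\begin{equation}\label{coef}
\epsilon^{(s)}=\sum_{a=1}^s(f_{\mathbf n},\mathcal L_af^{(s-a)}).
\end{equation}

To see that \eqref{rec} is solvable, consider finite sums $\sum g_{\mathbf n'}(\theta)f_{\mathbf n'}$ with smooth scalar $g_{\mathbf n'}$. This class is preserved by $\mathcal L_0$ and by $\hat c,\hat c^\dagger$, which are linear in $\hat b,\hat b^\dagger$. It is thus preserved by $\partial_\theta=(i/\nu)(\mathcal L_0-w-\hat Q)$, and by every $\mathcal L_a$. Solving \eqref{rec} means dividing Fourier coefficients by $l\nu+(\mathbf n'-\mathbf n)\cdot\tilde{\boldsymbol\omega}$, for finitely many $\mathbf n'$ and $(l,\mathbf n')\ne(0,\mathbf n)$. By \eqref{nonres} these divisors are bounded away from zero, and they remain so in a neighborhood of $(\omega,x)$ that depends on $\mathbf n$ and $s$. There $f^{(s)}$ and $\epsilon^{(s)}$ are smooth in the parameters.

By induction $f^{(s)}$ has the parity of $f_{\mathbf n}$ times $(-1)^s$, so $\epsilon^{(s)}=0$ for odd $s$. Define
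\begin{align}
\mathcal E_R&=Ne+\epsilon_{\mathbf n}+\sum_{r=1}^RN^{-r}\epsilon^{(2r)},\label{ER}\\
|\psi_R\rangle&=\sum_{s=0}^{2R+1}N^{-s/2}|f^{(s)}\rangle ,
\end{align}
with all coefficients evaluated at filling $J/N$. Equations \eqref{iso} and \eqref{exact} give $\|\psi_R\|\to1$ and
\begin{equation}\label{quasi}
\|(\hat H-\mathcal E_R)\psi_R\|=O(N^{-R-1}).
\end{equation}
As $\hat H$ is Hermitian, \eqref{quasi} forces the coefficients to be real at rational $x$, and so at all $x$.

The large term $Ne$ does not depend on $\omega$. The $\omega$-derivatives of $\mathcal E_R$ are therefore bounded uniformly in $N$, a fact that is essential below.

\section{The exact spectrum}\label{sec:spec}

We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Fix $L\ge2$, $\Omega>0$ and $G>0$. There is a set $\mathcal N\subset(0,\infty)$ of Lebesgue measure zero such that the following holds for all $x\in(0,x_s)$.}

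\emph{(a) Let $\omega\notin\mathcal N$, and let $(\omega,x)$ be stable and nonresonant. Fix $\mathbf n$ and let $J/N\to x$. For all large $N$, $\hat H$ has a nondegenerate eigenvalue $E_{J,\mathbf n}$ with}
\begin{equation}\label{main}
E_{J,\mathbf n}=\mathcal E_R+O(N^{-R-1})\quad\text{for every }R .
\end{equation}
\emph{Its normalized eigenvector $\Psi_{J,\mathbf n}$ agrees with $\psi_R/\|\psi_R\|$ to any prescribed power of $1/N$ when $R$ is large enough. Its mean depletion tends to $(f_{\mathbf n},\hat mf_{\mathbf n})<\infty$.}

\emph{(b) For the same $(\omega,x)$ there are no other eigenstates of bounded depletion. Every sequence of normalized eigenstates with $E/N\to e(x)$ and $\langle\hat m\rangle$ bounded has a subsequence that consists, up to phases, of states $\Psi_{J,\mathbf n}$ with fixed $\mathbf n$.}

\emph{(c) Let $(\omega,x)$ be unstable, with no restriction on $\omega$. Along every sequence of eigenstates with $E/N\to e(x)$, the probability that $\hat m\le m_0$ tends to zero for each $m_0$.}

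\emph{(d) Almost every pair $(\omega,x)$ is either unstable, or stable and nonresonant.}
\medskip

For two dimers, part (a) gives the two-frequency ladder
\begin{equation}
E_{J,(n,j)}-E_{J,(0,0)}=n\tilde\omega_++j\tilde\omega_-+O(1/N)
\end{equation}
as a statement about exact levels, together with all its corrections. We prove (a) to (c) in this section and (d) in the next.

\subsection{Avoided crossings}

We first show that for most $\omega$ every level very close to $\mathcal E_R$ has small $\langle\hat K\rangle$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\hat H_0$ and $\hat K$ be Hermitian $D\times D$ matrices. Let $\mathcal E(\omega)$ be real, with $|\mathcal E'|,|\mathcal E''|\le A$ on a compact interval $I$, and let $0<\delta<1$. Outside a set of $\omega\in I$ of measure at most $CD\sqrt\delta$, every normalized eigenvector of $\hat H_0+\omega\hat K$ with eigenvalue within $\delta$ of $\mathcal E(\omega)$ has $\langle\hat K\rangle\le A+1$. The constant $C$ depends only on $A$ and $I$.}
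\medskip

By Rellich's theorem \cite{Kato}, the eigenvalues $E_a(\omega)$ and an orthonormal eigenbasis can be chosen analytic in $\omega$. Differentiating the eigenvalue equation shows that, within each eigenspace, $\hat K$ is diagonal in this basis with entries $E_a'$. It is therefore enough to bound the set where some branch has $|E_a-\mathcal E|\le\delta$ and $E_a'>A+1$.

Cut $I$ into at most $1+|I|/\sqrt\delta$ intervals $I'$ of length at most $\sqrt\delta$. On one of them let $\ell(\omega)$ be a tangent line of $\mathcal E$, and put $\delta'=(1+A)\delta$. At a point of the set in question, $|E_a-\ell|\le\delta'$ and $E_a'-\ell'>1$. The measure of the set within $I'$ is thus at most
\begin{equation}
\sum_a\int_{I'}\mathbf 1_{|E_a-\ell|\le\delta'}\,|E_a'-\ell'|\,d\omega=\int_{-\delta'}^{\delta'}p(s)\,ds ,
\end{equation}
where $p(s)$ counts the pairs $(a,\omega)$ with $\omega\in I'$ and $E_a(\omega)=\ell(\omega)+s$.

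Each such pair contributes a zero of
\begin{equation}
\prod_a\big(E_a-\ell-s\big)=\det\big(\hat H_0+\omega\hat K-\ell(\omega)-s\big).
\end{equation}
This is a polynomial in $\omega$ of degree at most $D$, and it vanishes identically for at most $D$ values of $s$. So $p(s)\le D$ almost everywhere, and each interval contributes at most $2D\delta'$. Summing over the intervals proves the lemma.

\subsection{Eigenstates of finite depletion}

The next step shows that the states \eqref{state} capture everything that happens at finite $\hat m$. It needs no assumption on stability.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $\omega$ and let $J/N\to x\in(0,x_s)$. Let $\psi_N$ be normalized eigenvectors of $\hat H$ with $E_N-Ne(J/N)\to\epsilon$. There are a subsequence and a square integrable $f(\theta)$ such that}
\begin{align}
&\langle g|\psi_N\rangle\to(g,f)\quad\text{for all }g\in\mathcal D,\label{weak}\\
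&f(\nu t)=e^{i\epsilon t}\,\mathcal U(t)f(0)\quad\text{for all }t,\label{floq}\\
&\|\mathbf 1_{\hat m\le m_0}\psi_N\|\to\|\mathbf 1_{\hat m\le m_0}f\|\quad\text{for all }m_0.\label{mass}
\end{align}

By \eqref{iso}, $\limsup|\langle g|\psi_N\rangle|\le\|g\|$. A diagonal argument over a countable dense set of $g$, followed by the Riesz representation theorem, gives \eqref{weak}.

From $\langle g|(\hat H-E_N)|\psi_N\rangle=0$ and \eqref{exact} we get $((\mathcal L_0-\epsilon)g,f)=0$. Take for $g$ the sum of all translates by multiples of $T$ of $\zeta(t)e^{i\epsilon t}\mathcal U(t)\xi$. Here $\zeta$ is smooth with compact support, and $\xi$ is a transverse number state. Then $g\in\mathcal D$, because quadratic Hamiltonians preserve finiteness of the moments of $\hat m$. The relation says that $\langle e^{i\epsilon t}\mathcal U(t)\xi,f(\nu t)\rangle$ has zero distributional derivative on the real line. This is \eqref{floq}.

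For \eqref{mass}, let $\xi$ contain $m$ atoms. Let $\psi_N^\xi$ be the component of $\psi_N$ along $\xi$, which is a dimer state with $N-m$ atoms. By \eqref{Hsplit}, $\hat H-\hat H_d$ is a polynomial in $\hat c,\hat c^\dagger$ whose coefficients are bounded uniformly in $N$. The eigenvalue equation thus gives
\begin{equation}
\|(\hat H_d-E_N)\psi_N^\xi\|\le C_\xi .
\end{equation}
For large $\Lambda$, the weight of $\psi_N^\xi$ on dimer levels farther than $\Lambda$ from $Ne$ is therefore $O(\Lambda^{-2})$, uniformly in $N$.

The scalar operator $-i\nu\partial_\theta+w$ at filling $x$ has an orthonormal eigenbasis $g_l$, with eigenvalues $l\nu+\bar w$, where $\bar w$ is the mean of $w$. By \eqref{Hd}, $|g_l\xi\rangle$ is an approximate eigenvector of $\hat H_d$, with energy $Ne+\bar w-\mu m+l\nu$ and error $o(1)$. By (BS) it is within $o(1)$ of a true eigenvector. Also by (BS), no other dimer level fits between those of consecutive $l$. Finitely many of these vectors thus account for all levels within $\Lambda$ of $Ne$. Letting $N\to\infty$ and then $\Lambda\to\infty$, we find
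\begin{equation}
\|\psi_N^\xi\|^2\to\sum_l|(g_l\xi,f)|^2 .
\end{equation}
Summing over the finitely many $\xi$ with $m\le m_0$ proves \eqref{mass}.

If $\langle\hat m\rangle$ is bounded along the sequence, Markov's inequality and \eqref{mass} give $\|f\|=1$.

\subsection{Identifying the levels}

The $N$-atom space has dimension $D\le(N+1)^{2L-1}$. We choose
\begin{equation}
\delta=N^{-4L-4},\qquad R_0=4L+4 .
\end{equation}
Consider a closed rectangle in the $(\omega,x)$ plane, with rational corners, on which $\mathcal E_{R_0}$ is smoothly defined for a given $\mathbf n$ and a given branch. Apply Lemma~1 to $\mathcal E_{R_0}$ for each of the at most $N$ fillings $J/N$ in the rectangle. The constant $A$ is independent of $N$ and $J$. The excluded values of $\omega$ have total measure
\begin{equation}\label{bad}
O(ND\sqrt\delta)=O(N^{-2}).
\end{equation}
This is summable in $N$. By the Borel-Cantelli lemma, almost every $\omega$ is excluded for only finitely many $N$. We let $\mathcal N$ be the union of the remaining null sets over the countably many rectangles, branches and $\mathbf n$.

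Now assume the hypotheses of (a), and take a rectangle with $(\omega,x)$ in its interior. By \eqref{quasi} there is an eigenvalue within $o(\delta)$ of $\mathcal E_{R_0}$. We claim that for large $N$ it is the only one within $\delta$, counting multiplicity.

Suppose instead that two orthonormal eigenvectors lie in this window for infinitely many $N$. By Lemma~1 and \eqref{Km}, both have bounded $\langle\hat m\rangle$. By Lemma~2, along a subsequence both have limits of norm one, which are eigenfunctions of $\mathcal L_0$ with eigenvalue $\epsilon_{\mathbf n}$. That eigenvalue is simple, so both limits equal $f_{\mathbf n}$ up to a phase. The two orthonormal vectors would then each have overlap of modulus tending to one with $|f_{\mathbf n}\rangle$, whose norm tends to one. This contradicts Bessel's inequality.

Call the unique level $E_{J,\mathbf n}$. For $R\ge R_0$ we have $\mathcal E_R-\mathcal E_{R_0}=o(\delta)$, so all other levels are at least $\delta/2$ away from $\mathcal E_R$. Equation \eqref{quasi} and the spectral theorem now give \eqref{main}, which implies the same statement for smaller $R$. They also give, with a suitable phase,
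\begin{equation}
\big\|\Psi_{J,\mathbf n}-\psi_R/\|\psi_R\|\big\|=O(N^{4L+3-R}).
\end{equation}
Since $\hat m\le N$ and $\hat m|f\rangle=|\hat mf\rangle$, the limit of the depletion follows from \eqref{iso}. This proves (a).

In (b) and (c) we are given eigenstates with $E_N/N\to e(x)$. Because $e'=\nu>0$, we can choose $J$ so that $J/N\to x$ and $E_N-Ne(J/N)$ is bounded. We pass to a subsequence on which this difference converges.

In case (b), Lemma~2 yields a normalized eigenfunction of $\mathcal L_0$, so the limit of the difference is $\epsilon_{\mathbf n}+l\nu$ for some $\mathbf n$ and $l$. Replacing $J$ by $J+l$ changes it to $\epsilon_{\mathbf n}$. Applying Lemma~2 again, we see that the overlap of our eigenstates with $|f_{\mathbf n}\rangle$, and hence with $\Psi_{J,\mathbf n}$, tends to one in modulus. An eigenvector that is not orthogonal to a nondegenerate eigenvector is proportional to it. This proves (b).

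In case (c), \eqref{floq} gives $\mathcal U(T)f(0)=e^{-i\epsilon T}f(0)$. Let $\hat W(y)$ be the displacement operators of the transverse modes, and put
\begin{equation}
\Gamma(y)=\langle f(0),\hat W(y)f(0)\rangle .
\end{equation}
This function is continuous and tends to zero at infinity, as it does for any vector in Fock space \cite{Fol}. It is invariant under $M=\bigoplus_qM_q$, since $\mathcal U(T)$ implements $M$. Instability means that some $y$ has an unbounded orbit under $M$, and by linearity this $y$ may be taken arbitrarily small. Then $\Gamma(y)=0$, and by continuity $\|f(0)\|^2=\Gamma(0)=0$. Thus $f=0$ for every such subsequence, and \eqref{mass} proves (c).

\section{Focus on stability}\label{sec:stab}

\subsection{Resonances are exceptional}

Write the eigenvalues of each $M_q$ as two reciprocal pairs, and choose one eigenvalue $\rho_k$ from each pair. There are eight ordered choices for each $q$. For an integer vector $\mathbf r\ne0$, let $P_{\mathbf r}$ be the product of $\prod_k\rho_k^{r_k}-1$ over all choices. By symmetry $P_{\mathbf r}$ is a polynomial in the traces of $M_q$ and $M_q^2$. It is therefore analytic on the connected set $\omega>0$, $0<x<x_s$, and it vanishes at every stable pair where $\mathbf r\cdot\tilde{\boldsymbol\omega}\in\nu\mathbb Z$.

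As $x\to0$ we have $\varphi\to(1,1)/\sqrt2$, $\mu\to(G-\Omega)/2$ and $\nu\to\sqrt{\Omega(\Omega+G)}$. Equation \eqref{lin} becomes the ordinary Bogoliubov equation, with frequencies
\begin{equation}\label{bog}
\begin{gathered}
\sqrt{\omega\lambda_q(\omega\lambda_q+G)},\\
\sqrt{(\Omega+\omega\lambda_q)(\Omega+\omega\lambda_q+G)}.
\end{gathered}
\end{equation}
Up to constant factors, these are square roots of pairwise distinct monic quadratics in $\omega$, each without a repeated root. Different ones change sign around different sets of branch points. Together with the constant function they are thus linearly independent.

Every nontrivial integer combination of the frequencies \eqref{bog} is hence a nonconstant analytic function of $\omega$, and $P_{\mathbf r}$ does not vanish identically at $x=0$. By continuity it does not vanish identically for $x>0$, so its zero set has measure zero. The union over $\mathbf r$ proves (d).

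This argument also shows that the eigenvalues of the $M_q$ are simple at $x=0$, except for a discrete set of $\omega$. For all other $\omega$, and for any strength of interaction, all sufficiently small fillings are stable.

\subsection{An explicit stable range}

For general fillings we pass to a frame that follows the orbit,
\begin{equation}
y=\eta_1\varphi+\eta_2e^{-i\theta}(-\bar\varphi_2,\bar\varphi_1).
\end{equation}
The orbit obeys $i\dot\varphi=B\varphi$, where $B$ is Hermitian with diagonal entries $G|\varphi_i|^2-\mu$ and off-diagonal entries $-\Omega/2$. Its trace is $G-2\mu$. The orthogonal vector $(-\bar\varphi_2,\bar\varphi_1)$ obeys the same equation with $B-\mathrm{tr}B$ in place of $B$. So \eqref{lin} becomes $i\dot\eta=\partial\mathcal H/\partial\bar\eta$, with
\begin{equation}
\mathcal H=\omega\lambda_q|\eta|^2+\sigma|\eta_2|^2+2G\sum_i(\mathrm{Re}\,\bar\varphi_iy_i)^2
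\end{equation}
and $\sigma=G-2\mu-\nu$. The last term lies between $0$ and $2G|\eta|^2$.

Exchanging the two sites of the dimer maps the orbit onto itself and advances it by half a period. Hence $\varphi_i(\theta+\pi)=\pm\varphi_{3-i}(\theta)$, with a common sign. The shift $\theta\to\theta+\pi$ then interchanges $\bar\varphi_1y_1$ and $\bar\varphi_2y_2$, so $\mathcal H$ has period $T/2=\pi/\nu$.

We use Krein's criterion \cite{YS}: a linear Hamiltonian system of period $\tau$ is stable if $\mathcal H$ is positive definite and $\mathcal H\le\beta|\eta|^2$ with $\beta\tau<\pi$. It shows that $(\omega,x)$ is stable whenever, for every $q$,
\begin{equation}\label{window}
\max(0,-\sigma)<\omega\lambda_q<\nu-2G-\max(0,\sigma).
\end{equation}
This condition involves only the two frequencies $\mu$ and $\nu$ of a single dimer.

For small $G/\Omega$ these follow from first order averaging. With populations $n_s=1-x$ and $n_a=x$ of the symmetric and antisymmetric dimer modes, the averaged energy is
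\begin{equation}
\frac\Omega2(n_a-n_s)+\frac G4(n_s^2+n_a^2+4n_sn_a).
\end{equation}
Its derivatives with respect to $n_s$ and $n_a$ are $\mu$ and $\mu+\nu$. Up to terms $O(G^2/\Omega)$,
\begin{equation}\label{munu}
\mu=-\frac\Omega2+\frac G2(1+x),\qquad\nu=\Omega+\frac G2(1-2x),
\end{equation}
and $\sigma=-G/2$. For two dimers, \eqref{window} reads
\begin{equation}\label{simple}
G/2+O(G^2/\Omega)<\omega<\Omega-O(G).
\end{equation}
Any ratio $\omega/\Omega<1$ is thus stable at any filling, provided the interaction is weak enough.

\subsection{The adiabatic limit}

Finally let $\Omega\to\infty$ at fixed $\omega$, $G$ and $x$. Then $\varphi_{1,2}\to(\sqrt{1-x}\pm\sqrt x\,e^{-i\theta})/\sqrt2$. Put $y_{1,2}=(y_s\pm e^{-i\theta}y_a)/\sqrt2$ and use \eqref{munu}. The coefficients of \eqref{lin} stay bounded while the period tends to zero, so the exponents converge to those of the averaged system. For $\mathbf y=(y_s,y_a)$ this is
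\begin{equation}
\begin{gathered}
i\dot{\mathbf y}=\omega\lambda_q\mathbf y+\frac G2\,\mathsf C\,(\mathbf y+\bar{\mathbf y}),\\
\mathsf C=\begin{pmatrix}1-x&2\sqrt{x(1-x)}\\2\sqrt{x(1-x)}&x\end{pmatrix}.
\end{gathered}
\end{equation}
For two dimers its frequencies are
\begin{equation}\label{adiab}
\tilde\omega_\pm^2=\omega^2+\frac{\omega UN}2\Big(1\pm\sqrt{1+12x(1-x)}\Big).
\end{equation}
They coincide with those of the linearized Hamiltonian of \cite{SA11} when its Bogoliubov parameters take their limiting values $u=1$, $v=0$.

At $x=1/2$ the second Josephson frequency becomes imaginary for $\omega<G/2$. The lower edge of \eqref{simple} is therefore sharp at this filling in the adiabatic limit, and both cases of the theorem occur.

\section{Discussion}

We have shown that extended Bogoliubov theory describes individual eigenstates at energies of order $N$ above the ground state, with corrections that can be computed from \eqref{rec} and \eqref{coef}. The time scale hierarchy that led to the theory is not needed for its validity. The joson number enters only as the quantized action of one periodic orbit, and the Floquet exponents of that orbit replace the RWA frequencies. Since the ladder states are exact, a superposition of two of them beats for all time without damping.

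The result also answers the question about avoided crossings raised in \cite{SA11}, for any fixed number of dimers. The number of levels available to cross a ladder state grows as a power of $N$, but the residual coupling \eqref{quasi} can be made smaller than every power. Any level of large depletion moves quickly with $\omega$ and stays near the ladder only over a very short interval, as \eqref{bad} shows. What does remove the ladders is the classical instability. Beyond it, by part (c), no eigenstate at that energy keeps a bounded depletion.

The theorem is asymptotic, and it does not say how large $N$ must be for a given $\omega$. It keeps $L$ and $\mathbf n$ fixed, so it covers neither the middle of a band nor the thermodynamic limit. Resonant pairs, the null set $\mathcal N$, and the self-trapped orbits that exist for $G>\Omega$ are also left out. It would be of particular interest to let $L$ grow with $N$. The estimate \eqref{bad} pays for the full dimension of the Hilbert space, and a long chain would call for an argument that exploits locality.

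\end{document}
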